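\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\qed}{\quad$\square$\par\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Nonlinear stability for curvature flow with triple junction
via linear boundary conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We consider three planar curves which move by curvature, meet at a triple
junction and reach the boundary of a $C^3$-domain at right angles. Garcke,
Kohsaka and \v{S}ev\v{c}ovi\v{c} proved that a linearly stable stationary
network of this kind is exponentially stable. We give a short self-contained
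proof. The network is parameterized so that all angle conditions become
exactly linear. The flow is then a perturbation of a heat equation with a
positive self-adjoint operator, and one contraction estimate yields global
existence, uniqueness, smoothing and decay. The initial data need only be
small in $H^2$, and the decay rate is that of the linearized problem.

\section{Introduction}

The analysis of networks moving by curvature goes back to Bronsard and
Reitich \cite{BR}; see \cite{MNPS} for a survey. For a network with one
triple junction and free ends on the boundary of a domain, Ikota and Yanagida
\cite{IY} determined which stationary solutions are linearly stable. Garcke,
Kohsaka and \v{S}ev\v{c}ovi\v{c} \cite{GKS} then showed that these solutions
are exponentially stable for the nonlinear flow. The purpose of this paper is
to prove their theorem by elementary means.

The problem is the following. Let $\Omega\subset\mathbb{R}^2$ be a bounded
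domain with $C^3$-boundary. Three curves $\Gamma^1_t,\Gamma^2_t,\Gamma^3_t$
run from a common point $p(t)\in\Omega$ to $\partial\Omega$ and satisfy
\begin{align}
&\beta^iV^i=\gamma^i\kappa^i &&\mbox{on }\Gamma^i_t,\label{flow}\\
&\textstyle\sum_{i=1}^3\gamma^iT^i=0 &&\mbox{at }p(t),\label{young}\\
&\Gamma^i_t\perp\partial\Omega &&\mbox{at }\Gamma^i_t\cap\partial\Omega.
\label{perp}
\end{align}
The unit tangent $T^i$ points away from the junction, and the normal $N^i$ is
$T^i$ turned anticlockwise by $\pi/2$. The normal velocity $V^i$ and the
curvature $\kappa^i$ refer to $N^i$. The constants $\beta^i,\gamma^i$ are
positive, and the $\gamma^i$ satisfy the strict triangle inequalities.

A stationary solution $\Gamma_*$ consists of three segments. Let $l^i$ be
their lengths and let $h^i_*$ be the curvature of $\partial\Omega$ at their
ends, counted negative where $\Omega$ is convex. Linear stability means that
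\begin{equation}\label{form}
I_*[u,u]=\sum_{i=1}^3\gamma^i\Bigl\{\int_0^{l^i}(u^i_x)^2\,dx
+h^i_*\,u^i(l^i)^2\Bigr\}
\end{equation}
is positive for all $u\ne0$ with $u^i\in H^1(0,l^i)$ and
$\sum_i\gamma^iu^i(0)=0$. The criterion of \cite{IY} expresses this property
in terms of $\gamma^i$, $l^i$ and $h^i_*$. We assume throughout that $I_*$ is
positive.

The proof in \cite{GKS} begins with local existence in H\"older spaces for a
nonlocal system with nonlinear boundary conditions. The solution is then
continued by means of energy estimates for $\kappa$ and $\kappa_t$. Related
energy methods are used in \cite{KMT}. Two other approaches are available.
Abels, Arab and Garcke \cite{AAG}, extending \cite{PSZ}, proved a general
principle of linearized stability which allows for nonlocal terms and
nonlinear boundary conditions. Pluda and Pozzetta \cite{PP} obtained
$H^2$-stability of minimal networks with fixed ends from a
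\L ojasiewicz--Simon inequality and the existence theory of \cite{GMP}. Both
approaches rest on the regularity theory of parabolic systems under the
Lopatinskii--Shapiro condition.

Our proof is based on two observations. First, an explicit correction of the
graph parameterization turns (\ref{young}) and (\ref{perp}) into the boundary
conditions of the linearized problem, with no remainder. Second, the
nonlinear terms of the equation then take values in the domain of the form
$I_*$. Hence the flow can be solved for all times at once by an eigenfunction
expansion and the contraction principle. We need no theory of parabolic
systems, no continuation of local solutions and no evolution equation for the
curvature.

Several ingredients are known. A tangential displacement depending linearly
on the normal displacement at the junction appears in \cite{GKS}, and
localized versions appear in \cite{DGK,PP}. Contraction arguments in spaces of
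maximal regularity are standard, see \cite{PSZ}, and the use of a rescaling of
time to gain regularity is due to Angenent \cite{An}. What we add is the
parameterization (\ref{X}) and the two observations above. No result of the
cited papers is used in the proofs.

Section~\ref{sec:par} introduces the parameterization.
Section~\ref{sec:lin} treats the linearized problem and estimates the
remainder. Global existence and uniqueness are proved in
Section~\ref{sec:ex}, and higher order estimates in Section~\ref{sec:high}.
Section~\ref{sec:stab} contains the stability theorems. They include
Theorems 6.7, 7.1 and 7.3 of \cite{GKS}, the last one with the compatibility
conditions that are necessary for it to hold near $t=0$.

\section{Parameterization and boundary conditions}\label{sec:par}

We usually omit the index $i$, and products of triples are taken
componentwise. We write $H^k=\prod_iH^k(0,l^i)$, and similarly $L^2$ and
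$C^k$. Constants $C$ depend only on $\Omega$, $\Gamma_*$, $\beta$ and
$\gamma$, unless we indicate otherwise.

Let $\Gamma^i_*=\{xT^i_*\mid 0\le x\le l^i\}$, with normal $N^i_*$. Near the
end point $lT_*$ the domain is
\[
\{\xi T_*+yN_*\mid \xi<l+b(y)\},\qquad b\in C^3,\quad b(0)=b'(0)=0 .
\]
The curvature of $\partial\Omega$ is $h=b''(1+b'^2)^{-3/2}$, so that
$h_*=b''(0)$. We set
\begin{align*}
D_1&=\{u\in H^1\mid \textstyle\sum_i\gamma^iu^i(0)=0\},\\
D_2&=\{u\in D_1\cap H^2\mid u^1_x=u^2_x=u^3_x\mbox{ at }0,\ \
u_x+h_*u=0\mbox{ at }l\}.
\end{align*}
We have $\sum_i\gamma^iN^i_*=0$, and any two of the $N^i_*$ are independent.
So for $u\in D_1$ there is a unique point $p(u)$ with
$p(u)\cdot N^i_*=u^i(0)$ for all $i$. The numbers
$\mu^i(u)=p(u)\cdot T^i_*$ are linear in $u(0)$, and
\begin{equation}\label{mu}
\textstyle\sum_i\gamma^i\mu^i(u)=0 .
\end{equation}

We shall state the results in the variables of \cite{GKS}, where a small
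$\rho\in D_1\cap H^2$ describes the network
\[
\Phi(\sigma)=\Bigl[\mu(\rho)+\frac{\sigma}{l}
\bigl\{l+b(\rho(\sigma))-\mu(\rho)\bigr\}\Bigr]T_*+\rho(\sigma)N_*,
\qquad 0\le\sigma\le l .
\]
We call $\rho$ {\it admissible} if this network satisfies (\ref{young}) and
(\ref{perp}). A {\it solution} on $[0,t_1)$ is a family
$\rho\in C([0,t_1);H^2)$ of admissible functions such that $\rho_t$ and
$\rho_{\sigma\sigma}$ are continuous on $[0,l]\times(0,t_1)$ and (\ref{flow})
holds there. The $C^{2+\alpha,1}$-solutions of \cite{GKS} belong to this
class.

For the proofs we use a different parameterization. Fix smooth functions
$\chi^i$ on $[0,l^i]$ which equal $0$ near $0$ and $1$ near $l^i$. For small
$u\in D_1\cap H^2$ put $q=u(l)$ and
\begin{equation}\label{X}
X[u]=\xi T_*+yN_*,\qquad
\left\{\begin{array}{l}
\xi=x+(1-\chi)\mu(u)+\chi b(q),\\[2pt]
y=u+\eta,\qquad \eta=(x-l)\chi\,\{h_*q-b'(q)\}.
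\end{array}\right.
\end{equation}
The three curves start at $p(u)$ and end at
$(l+b(q))T_*+qN_*\in\partial\Omega$. We denote their slope by $a=y_x/\xi_x$.
Since $\xi_x=1$ near both ends,
\begin{equation}\label{slope}
a=u_x\ \mbox{ at }x=0,\qquad a=u_x+h_*u-b'(u)\ \mbox{ at }x=l .
\end{equation}

\begin{lem}\label{lem:bc}
For small $u\in D_1\cap H^2$, the network $X[u]$ satisfies {\rm(\ref{young})}
and {\rm(\ref{perp})} if and only if $u\in D_2$.
\end{lem}
{\it Proof.}
At the junction, $T^i$ arises from $T^i_*$ through a rotation by the small
angle $\arctan u^i_x(0)$. If the three rotations agree, (\ref{young}) holds.
Conversely, by the law of cosines, (\ref{young}) forces the angles between
the $T^i$ to equal those between the $T^i_*$. These lie in $(0,\pi)$, so the
rotations agree. At the outer end, $T_*+aN_*$ is orthogonal to the boundary
tangent $b'(q)T_*+N_*$ exactly when $a=-b'(q)$. By (\ref{slope}) this means
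$u_x+h_*u=0$. \qed

\begin{lem}\label{lem:change}
Requiring that $\Phi$ and $X[u]$ describe the same network defines a
homeomorphism $u\mapsto\rho$ between neighborhoods of $0$ in $D_1\cap H^2$,
and $C^{-1}\|u\|_{H^2}\le\|\rho\|_{H^2}\le C\|u\|_{H^2}$. For time dependent
families, $u_t,u_{xx}$ are continuous if and only if
$\rho_t,\rho_{\sigma\sigma}$ are.
\end{lem}
{\it Proof.}
Given $u$, let $\varphi=l(\xi-\mu)/(l+b(y)-\mu)$. This function fixes $0$ and
$l$, and $\|\varphi-{\rm id}\|_{H^2}\le C\|u\|_{H^2}$. So it is a
diffeomorphism of $[0,l]$, and $\rho=y\circ\varphi^{-1}$ gives
$\Phi\circ\varphi=X[u]$. Conversely, $\rho$ has the same end values as $u$
and therefore determines $\xi$ and $\eta$. Then
$\varphi^{-1}=\xi^{-1}\circ(\Phi\cdot T_*)$ is within $C\|\rho\|_{H^2}$ of
the identity in $H^2$, and $u=\rho\circ\varphi-\eta$. Composition with a
diffeomorphism $H^2$-close to the identity, or with its inverse, is bounded
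on $H^2$ and jointly continuous. As $\|\eta\|_{H^2}\le C|q|^2$, the first
statement follows. The second follows from the same formulas by the chain
rule. \qed

Arc-length $s$ is also $H^2$-close to $x$. Thus the $L^2$-, $H^1$- and
$H^2$-norms of $\kappa$ with respect to $s$ and to $x$ are uniformly
equivalent, and we do not distinguish between them.

We now write down the equation. Let $m=\gamma/\beta$, $Au=-mu_{xx}$ and
$\theta=\theta(u)=(\xi_x^2+y_x^2)^{-1}$. A dot denotes the derivative of a
quantity associated with $u+\e v$ at $\e=0$. Since
$N=(N_*-aT_*)/\sqrt{1+a^2}$, we have
\begin{align}
\sqrt{1+a^2}\;\dot X\cdot N&=\dot y-a\dot\xi=v+B(u)v,\label{vel}\\
\sqrt{1+a^2}\;m\kappa&=m\theta(y_{xx}-a\xi_{xx})=g(u)-\theta Au,\label{curv}
\end{align}
where
\begin{align*}
B(u)v&=(x-l)\chi\{h_*-b''(q)\}v(l)-a\{(1-\chi)\mu(v)+\chi b'(q)v(l)\},\\
g(u)&=m\theta(\eta_{xx}-a\xi_{xx}).
\end{align*}
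Hence, near $\Gamma_*$, the problem (\ref{flow})--(\ref{perp}) is equivalent
to
\begin{equation}\label{eq}
u_t+B(u)u_t+\theta(u)Au=g(u),\qquad u(t)\in D_2 .
\end{equation}

\section{Linearization and the nonlinear remainder}\label{sec:lin}

We equip $D_0=L^2$ with the inner product
$(u,v)=\sum_i\beta^i\int u^iv^i\,dx$. The form $I_*$ on $D_1$ is symmetric.
By the trace inequality it becomes coercive in $H^1$ after adding a multiple
of $(\cdot,\cdot)$. Integration by parts shows that the associated
self-adjoint operator is $A$, with domain $D_2$. As $D_1$ is compactly
embedded in $D_0$, there is an orthonormal basis of eigenfunctions $e_n$.
The positivity of $I_*$ says that the eigenvalues satisfy
$0<\lambda_1\le\lambda_2\le\cdots$. We put
\[
D_3=\{u\in D_2\mid Au\in D_1\},\qquad
\|u\|_j^2=\sum_n\lambda_n^ju_n^2,\qquad u_n=(u,e_n).
\]
For $0\le j\le3$, the space $D_j$ consists of all $u$ with $\|u\|_j<\infty$,
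and $\|\cdot\|_j$ is equivalent to the $H^j$-norm on it. For $j=1$ this holds
because $\|u\|_1^2=I_*[u,u]$, and for $j=2,3$ because
$\|u\|_j=\|mu_{xx}\|_{j-2}$.

For a closed interval $J$ with left end point $t_0$, let
\[
E(J)=C_b(J;D_2)\cap L^2(J;D_3),\qquad
\|v\|_E=\max\Bigl\{\sup_J\|v\|_2,\ \|v\|_{L^2(J;D_3)}\Bigr\}.
\]

\begin{lem}\label{lem:lin}
For $v_0\in D_2$ and $k\in L^2(J;D_1)$, the problem $v_t+Av=k$, $v(t_0)=v_0$
has a unique solution $v\in E(J)$, and
\[
\|v\|_E\le\|v_0\|_2+\min\bigl\{\|k\|_{L^2(J;D_1)},\,\|k\|_{L^1(J;D_2)}\bigr\}.
\]
\end{lem}
{\it Proof.}
The coefficients are determined by $v_n'+\lambda_nv_n=k_n$. Multiplication by
$2\lambda_n^2v_n$ gives
\[
\lambda_n^2v_n(t)^2+\int_{t_0}^t\lambda_n^3v_n^2
\le\lambda_n^2v_n(t_0)^2+\int_{t_0}^t\lambda_nk_n^2 .
\]
Summing over $n$, we see that $\sum v_ne_n$ converges in $E(J)$ and satisfies
the first bound. The second bound follows from the case $k=0$ by Duhamel's
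formula and Minkowski's inequality. \qed

Let $\cB=\{u\in D_2\mid\|u\|_2\le r\}$. The radius $r>0$ will be decreased
finitely many times in this section.

\begin{lem}\label{lem:coef}
The maps $B$ and $\theta$ are Lipschitz continuous from $\cB$ to $\cL(D_1)$,
with $B(0)=0$ and $\theta(0)=1$. Moreover $g$ maps $\cB$ to $D_1$, $g(0)=0$,
and
\[
\|g(u)-g(v)\|_1\le C(\|u\|_2+\|v\|_2)\|u-v\|_2 .
\]
\end{lem}
{\it Proof.}
The functions $\xi-x$ and $\eta$ are combinations of fixed smooth functions
of $x$. Their coefficients $\mu(u)$, $b(q)$ and $h_*q-b'(q)$ are
$C^2$-functions of $u$. Since $H^1$ is a Banach algebra, $a$, $\theta$ and
$g$ are $C^2$-maps into $H^1$ near $0\in D_2$. Both $\eta_{xx}$ and
$a\xi_{xx}$ vanish to second order at $u=0$, and $b''$ is locally Lipschitz
continuous. This proves all statements with $H^1$ as the target space.

It remains to check the constraint at $x=0$. There $a^i=u^i_x$ has a value
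$a_0$ independent of $i$, and
\[
g^i(u)=0,\qquad\theta^i=(1+a_0^2)^{-1},\qquad(B(u)v)^i=-a_0\mu^i(v).
\]
In view of (\ref{mu}), the functions $g(u)$, $\theta v$ and $B(u)v$ belong to
$D_1$ whenever $v$ does. \qed

For small $r$ the operator $1+B(u)$ is invertible on $D_1$. So for
$u\in\cB\cap D_3$ equation (\ref{eq}) can be written as
\begin{equation}\label{abs}
u_t=f(u):=-Au+F(u),\qquad F(u)=K(u)Au+G(u),
\end{equation}
with $K=1-(1+B)^{-1}\theta$ and $G=(1+B)^{-1}g$.

\begin{pr}\label{pr:key}
We have $F(0)=0$, and there is a constant $C_0$ such that for
$u,v\in\cB\cap D_3$
\begin{equation}\label{key}
\|F(u)-F(v)\|_1\le C_0\bigl(\|v\|_2\|u-v\|_3+\|u\|_3\|u-v\|_2\bigr).
\end{equation}
\end{pr}
{\it Proof.}
By Lemma~\ref{lem:coef}, $K$ is Lipschitz continuous with $K(0)=0$, and $G$
satisfies the same estimate as $g$. It suffices to write
\[
F(u)-F(v)=K(v)A(u-v)+\{K(u)-K(v)\}Au+G(u)-G(v)
\]
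and to use $\|\cdot\|_2\le C\|\cdot\|_3$. \qed

We choose $r$ so small that $C_0r\le1/4$ and
$\|1-\theta\|_{\cL(D_1)}\le1/2$ on $\cB$. Then (\ref{key}) with $v=0$ gives
\begin{equation}\label{f}
\tfrac34\|u\|_3\le\|f(u)\|_1\le\tfrac54\|u\|_3 .
\end{equation}
For $u,v\in E(J)$ with values in $\cB$, integration of (\ref{key}) yields
the contraction estimate
\begin{equation}\label{contr}
\|F(u)-F(v)\|_{L^2(J;D_1)}\le\tfrac12\|u-v\|_E
\qquad\mbox{if }\|u\|_{L^2(J;D_3)}\le r .
\end{equation}

Finally, we compare $u$ with the curvature. In (\ref{curv}) the factors
$\theta$, $\sqrt{1+a^2}$ and their reciprocals are bounded in $H^1$, and
$\|g(u)\|_1\le Cr\|u\|_2$. After a last reduction of $r$ we therefore have,
for $u\in\cB$,
\begin{equation}\label{ell}
C^{-1}\|\kappa\|_{L^2}\le\|u\|_2\le C\|\kappa\|_{L^2},\qquad
\|u\|_{H^3}\le C\|\kappa\|_{H^1}.
\end{equation}
The last inequality includes the statement that $u\in H^3$ if
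$\kappa\in H^1$.

\section{Global existence and uniqueness}\label{sec:ex}

\begin{pr}\label{pr:ex}
For $u_0\in D_2$ with $\|u_0\|_2\le r/2$, equation {\rm(\ref{abs})} has a
solution $u\in E([0,\infty))$ with $u(0)=u_0$ and $\|u\|_E\le2\|u_0\|_2$. The
norm $\|u(t)\|_2$ is nonincreasing, and
\begin{equation}\label{decay}
\|u(t)\|_2\le2e^{-\lambda_1t}\|u_0\|_2 .
\end{equation}
\end{pr}
{\it Proof.}
To $\bar u$ with $\|\bar u\|_E\le r$ we assign the solution of
$u_t+Au=F(\bar u)$, $u(0)=u_0$. By Lemma~\ref{lem:lin} and (\ref{contr}),
this map has Lipschitz constant $1/2$ and satisfies
$\|u\|_E\le\|u_0\|_2+\frac12\|\bar u\|_E\le r$. Its fixed point is the
required solution.

Multiplying the equation for $u_n$ by $\lambda_n^2u_n$ and summing, we obtain
\[
\frac12\frac{d}{dt}\|u\|_2^2\le-\|u\|_3^2+\|F(u)\|_1\|u\|_3
\le-\lambda_1(1-C_0\|u\|_2)\|u\|_2^2 .
\]
Thus $\|u\|_2$ is nonincreasing and
$C_0\|u(t)\|_2\le\frac14e^{-3\lambda_1t/4}$. Inserting this bound in the same
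inequality gives (\ref{decay}), with the constant $e^{1/3}<2$. \qed

From now on $u$ denotes this solution. The remaining estimates follow by
comparing $u$ with suitable approximate solutions.

\begin{lem}\label{lem:comp}
Let $J\subset[0,\infty)$ and let $v\in E(J)$ have values in $\cB$. Suppose
that $R=v_t-f(v)\in L^2(J;D_1)$. Then
\[
\|v-u\|_{E}\le2\|v(t_0)-u(t_0)\|_2
+2\min\bigl\{\|R\|_{L^2(J;D_1)},\,\|R\|_{L^1(J;D_2)}\bigr\}.
\]
\end{lem}
{\it Proof.}
The difference $w=v-u$ solves $w_t+Aw=F(v)-F(u)+R$. We apply
Lemma~\ref{lem:lin} separately to $F(v)-F(u)$ and to $R$, and absorb the
first contribution by (\ref{contr}). \qed

In particular, $u(\cdot+\tau)$ is the solution which Proposition~\ref{pr:ex}
assigns to $u(\tau)$. Uniqueness also holds among classical solutions, which
are not known beforehand to have three derivatives.

\begin{pr}\label{pr:un}
Let $\tilde u\in C([t_0,t_1];\cB)$ with $\tilde u(t_0)=u(t_0)$. Suppose that
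$\tilde u_t$ and $\tilde u_{xx}$ are continuous and {\rm(\ref{eq})} holds for
$t_0<t\le t_1$. Then $\tilde u=u$ on $[t_0,t_1]$.
\end{pr}
{\it Proof.}
Let $J=[\tau,t_1]$ with $\tau>t_0$, and set $\theta=\theta(\tilde u)$ and
$k=g(\tilde u)-B(\tilde u)\tilde u_t$. Only the end values of $\tilde u_t$
enter $k$. They are continuous and satisfy
$\sum_i\gamma^i\tilde u^i_t(0,t)=0$, so $k\in C(J;D_1)$. As
$\|1-\theta\|_{\cL(D_1)}\le1/2$, Lemma~\ref{lem:lin} and the contraction
principle give a solution $v\in E(J)$ of the linear problem
\[
v_t+Av=(1-\theta)Av+k,\qquad v(\tau)=\tilde u(\tau).
\]
The difference $w=\tilde u-v\in C(J;D_2)\cap H^1(J;D_0)$ satisfies
$w_t=-\theta Aw$. Hence
$\frac12\frac{d}{dt}\|w\|_1^2=-(\theta Aw,Aw)\le0$, and $w=0$. Thus
$\tilde u$ belongs to $E(J)$ and solves (\ref{abs}). Lemma~\ref{lem:comp}
gives $\sup_J\|\tilde u-u\|_2\le2\|\tilde u(\tau)-u(\tau)\|_2$, and we let
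$\tau\downarrow t_0$. \qed

\section{Higher order estimates}\label{sec:high}

\subsection{Estimates for the time derivative}

\begin{pr}\label{pr:time}
We have $u\in C((0,\infty);D_3)\cap C^1((0,\infty);D_1)$. For all $t>0$ the
derivative $u_t(t)=f(u(t))$ belongs to $D_2$, and
\begin{align}
\|u_t(t)\|_2&\le5t^{-1}\|u_0\|_2,\label{t1}\\
\|u_t(t)\|_2&\le4\|f(u_0)\|_2\qquad
\mbox{if }u_0\in D_3\mbox{ and }f(u_0)\in D_2.\label{t2}
\end{align}
\end{pr}
{\it Proof.}
For $c>1$ the function $v(t)=u(ct)$ has the initial value $u_0$ and the
residual $R=(c-1)f(v)$. Lemma~\ref{lem:comp} and (\ref{f}) give
\begin{equation}\label{scale}
\|u(c\,\cdot)-u\|_E\le5(c-1)\|u_0\|_2 .
\end{equation}
Dividing by $c-1$ and letting $c\downarrow1$, we find
$tu_t\in L^2(0,\infty;D_3)$. So $u$ is continuous in $D_3$ for $t>0$, and
$u_t=f(u)$ is continuous in $D_1$ by (\ref{key}). For each $t>0$ the
quotients $(u(ct)-u(t))/(c-1)$ now converge to $tu_t(t)$ in $D_1$. By
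(\ref{scale}) they are bounded in $D_2$, and weak compactness gives
(\ref{t1}).

For (\ref{t2}) we first apply Lemma~\ref{lem:comp} on $[0,\tau]$ to the
constant function $v=u_0$, whose residual is $-f(u_0)$. We then apply it to
$v=u(\cdot+\tau)$, whose residual vanishes. This yields
\[
\|u(t+\tau)-u(t)\|_2\le2\|u(\tau)-u_0\|_2\le4\tau\|f(u_0)\|_2 ,
\]
and we let $\tau\downarrow0$. \qed

\subsection{Estimates for the curvature}

To translate these bounds into geometric terms, we set $V=m\kappa$ and
consider the compatibility conditions
\begin{align}
&\textstyle\sum_i\gamma^iV^i=0&&\mbox{at the junction},\label{c1}\\
&V^i_s+\kappa^i\,P\cdot T^i\ \mbox{ is independent of }i
&&\mbox{at the junction},\label{c2}\\
&V^i_s+h^iV^i=0&&\mbox{at }\partial\Omega.\label{c3}
\end{align}
Here $P$ is the vector with $P\cdot N^i=V^i$ for all $i$. It exists by
(\ref{c1}) and represents the velocity of the junction.

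\begin{lem}\label{lem:kappa}
For $u\in\cB$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $u\in D_3$ and $f(u)\in D_2$;
\item[\rm(b)] $\kappa\in H^2$ and {\rm(\ref{c1})--(\ref{c3})} hold.
\end{itemize}
If they hold and one of $\|f(u)\|_2$, $\|\kappa\|_{H^2}$ is at most $M$, then
\[
C_M^{-1}\|f(u)\|_2\le\|\kappa\|_{H^2}\le C_M\|f(u)\|_2,\qquad
\|u\|_{H^4}\le C_M .
\]
\end{lem}
{\it Proof.}
In either case $u\in H^3$, by (\ref{ell}). At $x=0$ we have
$\kappa^i=u^i_{xx}(1+a_0^2)^{-3/2}$. So (\ref{c1}) means $Au\in D_1$, that is,
$u\in D_3$. We may therefore assume $u\in D_3$ and put $v=f(u)\in D_1$. By
(\ref{curv}) and (\ref{abs}),
\begin{equation}\label{vk}
v+B(u)v=\sqrt{1+a^2}\;m\kappa .
\end{equation}
By (\ref{f}) and (\ref{ell}), $\|u\|_3\le C\|v\|_1\le C\|\kappa\|_{H^1}$, so
$\|u\|_3\le C_M$. It follows that $a$, $g(u)$, $\theta^{\pm1}$ and
$(1+a^2)^{\pm1/2}$ are bounded in $H^2$ by a constant $C_M$, and that
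$\|B(u)v\|_{H^2}\le C_M\|v\|_1$. Now (\ref{vk}) shows that $v\in H^2$ if and
only if $\kappa\in H^2$, with comparable norms. The bound in $H^4$ then
follows from (\ref{curv}).

It remains to compare the boundary conditions. We vary $u$ in the direction
$v$. By (\ref{vel}) and (\ref{vk}), $\dot X\cdot N=V$. The tangent turns at
the rate
\[
\frac{\dot a}{1+a^2}=\dot X_s\cdot N=V_s+\kappa\,\dot X\cdot T .
\]
At $x=0$ we have $\dot X=p(v)=P$, and $\dot a=v_x$ by (\ref{slope}). So
(\ref{c2}) says that the $v^i_x(0)$ coincide. At $x=l$ we have $a=-b'(q)$ and
$\dot X=v(b'T_*+N_*)$. Thus $\dot X\cdot T=0$ and $V=v\sqrt{1+b'^2}$, while
(\ref{slope}) gives $\dot a=v_x+h_*v-b''v$. Therefore
\[
V_s+hV=\frac{v_x+h_*v}{1+b'^2}\qquad\mbox{at }x=l .
\]
Hence (\ref{c2}) and (\ref{c3}) together mean $v\in D_2$. \qed

\section{Exponential stability}\label{sec:stab}

We return to the variable $\rho$. Recall that $-\lambda_1$ is the largest
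eigenvalue of the linearized problem $u_t=-Au$.

\begin{theo}\label{th:main}
Let $\partial\Omega$ be of class $C^3$ and let $I_*$ be positive. There are
$\delta,C>0$ with the following property. For every admissible $\rho_0$ with
$\|\rho_0\|_{H^2}<\delta$, the problem {\rm(\ref{flow})--(\ref{perp})} has a
solution $\rho$ on $[0,\infty)$ with $\rho(0)=\rho_0$, and every solution with
this initial value is a restriction of $\rho$. It belongs to
$C((0,\infty);C^3)\cap C^1((0,\infty);C^1)$ and satisfies
\[
\|\rho(t)\|_{H^2}\le Ce^{-\lambda_1t}\|\kappa(0)\|_{L^2}
\qquad\mbox{for all }t\ge0 .
\]
\end{theo}
{\it Proof.}
By Lemmata~\ref{lem:bc} and \ref{lem:change}, for small $\delta$ the function
$\rho_0$ corresponds to some $u_0\in D_2$ with $\|u_0\|_2\le r/2$. Let $u$ be
given by Proposition~\ref{pr:ex}. By Proposition~\ref{pr:time} and
Lemma~\ref{lem:kappa}, for $t>0$ the functions $u$ and $u_t$ are continuous in
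$H^3$ and $H^1$, and locally bounded in $H^4$ and $H^2$, respectively. By
compactness they are continuous in $C^3$ and $C^1$. The corresponding
$\rho=y\circ\varphi^{-1}$ has the same continuity properties and is a
solution. The estimate follows from (\ref{decay}), (\ref{ell}) and
Lemma~\ref{lem:change}.

Suppose that another solution agrees with $\rho$ up to a time $t_0\ge0$.
Since $\|u(t_0)\|_2\le r/2$, it corresponds to a function with values in
$\cB$ for a short time after $t_0$. By Proposition~\ref{pr:un} it agrees with
$\rho$ there too. Uniqueness follows by continuity. \qed

Data which are small in $C^{2+\alpha}$ are small in $H^2$. So the local
solutions of \cite{GKS} with such data extend to all times and obey the above
estimate, which is the content of \cite[Theorems 6.7 and 7.1]{GKS}. As in
\cite[Corollary 7.2]{GKS}, a H\"older estimate follows from the embedding
$H^2\hookrightarrow C^{1+\alpha}$, which requires $\alpha\le1/2$.

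\begin{cor}
For $0<\alpha\le1/2$ and $t\ge0$, the solution of Theorem~{\rm\ref{th:main}}
satisfies
$\|\rho(t)\|_{C^{1+\alpha}}\le Ce^{-\lambda_1t}\|\rho_0\|_{H^2}$.
\end{cor}

Our last result is the decay of the curvature in $H^2$.

\begin{theo}\label{th:high}
The solution of Theorem~{\rm\ref{th:main}} has the following properties.
\begin{itemize}
\item[\rm(i)] For each $t_0>0$ there is a constant $C(t_0)$ such that
\[
\|\kappa(t)\|_{H^2}\le C(t_0)e^{-\lambda_1t}\|\kappa(0)\|_{L^2}
\qquad\mbox{for all }t\ge t_0 .
\]
\item[\rm(ii)] If $\|\kappa(0)\|_{H^2}\le1$ and the initial network satisfies
{\rm(\ref{c1})--(\ref{c3})}, then
\[
\|\kappa(t)\|_{H^2}\le Ce^{-\lambda_1t}\|\kappa(0)\|_{H^2}
\qquad\mbox{for all }t\ge0 .
\]
\item[\rm(iii)] If $\|\kappa(t)\|_{H^2}$ remains bounded as $t\downarrow0$,
then the initial network satisfies {\rm(\ref{c1})--(\ref{c3})}.
\end{itemize}
\end{theo}
{\it Proof.}
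We apply (\ref{t1}) to the solution starting from $u(t-t_0)$ and use
(\ref{decay}) and (\ref{ell}). This gives
\[
\|f(u(t))\|_2\le5t_0^{-1}\|u(t-t_0)\|_2
\le C(t_0)e^{-\lambda_1t}\|\kappa(0)\|_{L^2},
\]
and (i) follows from Lemma~\ref{lem:kappa} with $M=5r/t_0$.

In case (ii), Lemma~\ref{lem:kappa} gives $u_0\in D_3$ and
$\|f(u_0)\|_2\le C\|\kappa(0)\|_{H^2}$. By (\ref{t2}) and the same lemma,
$\|\kappa(t)\|_{H^2}\le C\|\kappa(0)\|_{H^2}$ for all $t\ge0$. We use this
bound for $t\le1$, and (i) for $t\ge1$.

As $t\downarrow0$ we have $u(t)\to u_0$ in $H^2$ and $\kappa(t)\to\kappa(0)$
in $L^2$. In case (iii), compactness improves the latter to convergence in
$C^1$. Conditions (\ref{c1})--(\ref{c3}) hold for $t>0$ by
Proposition~\ref{pr:time} and Lemma~\ref{lem:kappa}, and they pass to the
limit. \qed

\begin{rem}
{\rm Conditions (\ref{c1})--(\ref{c3}) are derived for smooth solutions in
\cite[Lemma 5.5]{GKS}, but they are not listed among the hypotheses of
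\cite[Theorem 7.3]{GKS}. By (iii), the bound stated there for all $t\ge0$
cannot hold without them. Thus (ii) proves that bound for all initial data for
which it is true, and (i) gives the decay for positive times without any
compatibility condition.}
\end{rem}

\begin{thebibliography}{99}
\bibitem{AAG} H.~Abels, N.~Arab and H.~Garcke, On convergence of solutions to
equilibria for fully nonlinear parabolic systems with nonlinear boundary
conditions, arXiv:1403.4526.
\bibitem{An} S.~B.~Angenent, Nonlinear analytic semiflows,
Proc. Roy. Soc. Edinburgh Sect. A {\bf 115} (1990), 91--107.
\bibitem{BR} L.~Bronsard and F.~Reitich, On three-phase boundary motion and
the singular limit of a vector-valued Ginzburg--Landau equation,
Arch. Rational Mech. Anal. {\bf 124} (1993), 355--379.
\bibitem{DGK} D.~Depner, H.~Garcke and Y.~Kohsaka, Mean curvature flow with
triple junctions in higher space dimensions, arXiv:1207.2351.
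\bibitem{GKS} H.~Garcke, Y.~Kohsaka and D.~\v{S}ev\v{c}ovi\v{c}, Nonlinear
stability of stationary solutions for curvature flow with triple junction,
Hokkaido Math. J. {\bf 38} (2009), 721--769. Statement numbers refer to
arXiv:0802.3036.
\bibitem{GMP} M.~G\"o{\ss}wein, J.~Menzel and A.~Pluda, Existence and
uniqueness of the motion by curvature of regular networks, arXiv:2003.09962.
\bibitem{IY} R.~Ikota and E.~Yanagida, A stability criterion for stationary
curves to the curvature-driven motion with a triple junction,
Differential Integral Equations {\bf 16} (2003), 707--726.
\bibitem{KMT} T.~Kagaya, M.~Mizuno and K.~Takasao, Long time behavior for a
curvature flow of networks related to grain boundary motion with the effect of
lattice misorientations, arXiv:2112.11069.
\bibitem{MNPS} C.~Mantegazza, M.~Novaga, A.~Pluda and F.~Schulze, Evolution of
networks with multiple junctions, arXiv:1611.08254.
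\bibitem{PP} A.~Pluda and M.~Pozzetta, \L ojasiewicz--Simon inequalities for
minimal networks: stability and convergence, arXiv:2204.08921.
\bibitem{PSZ} J.~Pr\"uss, G.~Simonett and R.~Zacher, On convergence of
solutions to equilibria for quasilinear parabolic problems,
J. Differential Equations {\bf 246} (2009), 3902--3931.
\end{thebibliography}

\end{document}
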